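\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\textbf{PP}}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Permutation polynomials of degree up to $q^{1/3}$]
{Permutation Polynomials of Degree up to the Cube Root of the Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Weil's bound, a permutation polynomial of $\Ff_q$ of degree $n$ is
exceptional when $q>n^4$, and then $\gcd(n,q-1)=1$. We go below the
exponent $4$ over prime fields. If $p>n(n-1)^2/2$, then every
permutation polynomial of $\Ff_p$ of degree $n\ge 3$ satisfies
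$\gcd(n,p-1)=1$ and has no simple critical value. Permutation
polynomials whose critical points have bounded multiplicity are
completely classified once $p$ exceeds a constant times $n^3$. In the
other direction, we exhibit non-exceptional permutation polynomials in
characteristic $2$ with $q=n^3/8$. Thus $n^4$ cannot be replaced by a
quadratic in $n$, which answers a question of Fan.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Ff_q$ for the finite field with $q$ elements and $p$ for its
characteristic. By a {\it permutation polynomial} (\PP) of $\Ff_q$ we
mean a polynomial over $\Ff_q$ that acts bijectively on $\Ff_q$; see
\cite[Chapter 7]{LN} for background. A \PP\ is {\it exceptional} if it
also permutes infinitely many finite extensions of $\Ff_q$.

The \PP s of degree at most $7$ were listed by Dickson \cite{D}, by Li,
Chandler and Xiang \cite{LCX}, and by Fan \cite{Fan7}. In these lists the
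non-exceptional \PP s occur only over a few small fields. The same holds
in every degree. By work of Davenport and Lewis \cite{DL}, Hayes \cite{H}
and Wan \cite{W}, there is a least integer $C_n\geq 0$ such that all \PP s of
$\Ff_q$ of degree $n$ are exceptional when $q>C_n$, and von zur Gathen
\cite{vzG} proved that $C_n\le n^4$. Fried, Guralnick and Saxl \cite{FGS}
settled Carlitz's conjecture by showing that exceptional polynomials in
odd characteristic have odd degree. Lenstra showed more generally that the
degree of an exceptional polynomial is prime to $q-1$ (see \cite{CF}).
This gives the statement known as the Carlitz--Wan conjecture: $\Ff_q$ has
no \PP\ of degree $n$ if $\gcd(n,q-1)>1$ and $q>n^4$.

The bound $n^4$ was refined by Chahal and Ghorpade \cite{CG} and by Fan
\cite{FanW}, who obtained
\begin{equation}\label{fan}
C_n\le \frac14\Big((n-2)(n-3)+\sqrt{(n-2)^2(n-3)^2+8n-12}\Big)^2 .
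\end{equation}
This is still $n^4+O(n^3)$. All these bounds come from Weil's estimate for
the curve $(f(X)-f(Y))/(X-Y)=0$. Its genus is usually about $n^2/2$, so
the estimate produces no points when $q$ is much smaller than $n^4$. Better
results are known for binomials over prime fields \cite{MZ}. For general
polynomials, as far as we know, the exponent $4$ has not been lowered, even
in Carlitz's case of even degree over a prime field. Fan \cite{FanW} asked,
in the spirit of a conjecture of Mullen \cite{Mu}, whether $C_n$ is bounded
by a quadratic in $n$.

In this paper we reach the exponent $3$ over prime fields
(Theorem~\ref{main}). We prove that the Carlitz--Wan statement holds for
$\Ff_p$ as soon as
$$p>\tfrac12\, n(n-1)^2 .$$
This bound is smaller than (\ref{fan}) for all $n\ge5$. In the same range we
show that a polynomial with even one simple critical value is not a \PP.
We also show that every \PP\ is a composition of linear and Dickson
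polynomials once $p$ exceeds this bound by a factor that depends only on
the multiplicities of its critical points. The factor is at most $2$ when
$f'$ is squarefree; we have not been able to remove it in general. In
addition, we answer Fan's question in the negative by showing that
$C_n\ge n^3/8$ whenever $n\geq16$ is a power of $2$ (Theorem~\ref{char2}).

The proof over prime fields does not use Weil's bound. The Hermite--Dickson
criterion forces certain linear combinations of algebraic functions to
vanish to order more than $p/n$ at infinity. A Wronskian shows that this
order is at most about $n^2/2$, unless the vanishing is caused by an exact
linear relation whose coefficients are $p$-th powers. We then analyze these
relations. The expansion of the roots of $f(X)-t$ at infinity was brought
into this subject by Schur \cite{S}; see also M\"uller \cite{Mue}. For
Wronskians in the study of curves over finite fields, see St\"ohr and Voloch
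\cite{SV}.

\vspace{0.1in}

\noindent {\bf Notation}. Let $k$ be an algebraic closure of $\Ff_p$, and let
$f\in k[X]$ have degree $n\geq1$. For $a\in k$, let $e_a$ be the multiplicity of
$a$ as a root of $f(X)-f(a)$. If $e_a>1$, then $a$ is a {\it critical point}
and $f(a)$ is a {\it critical value}. A critical value $b$ is {\it simple} if
$f(X)-b$ has exactly $n-1$ distinct roots. We write $e(f)$ for the least
common multiple of $n$ and all the $e_a$. The Dickson polynomial
$D_\ell(X,\alpha)$ is defined by
$D_\ell(X+\alpha/X,\alpha)=X^\ell+(\alpha/X)^\ell$; thus $D_\ell(X,0)=X^\ell$.

\section{Preliminaries}

For $\alpha\in\Ff_q$, the polynomial $D_\ell(X,\alpha)$ permutes $\Ff_q$ exactly
when $\ell$ is prime to $q-1$ (if $\alpha=0$) or to $q^2-1$ (if $\alpha\neq0$)
\cite[Theorems 7.8 and 7.16]{LN}. The next result is due to Fried \cite{Fr};
for this form see Turnwald \cite[Theorem 1]{T}. It is needed only for
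Part~(3) of Theorem~\ref{main}.

\begin{thm}[\textbf{Fried}]\label{fried}
Let $f\in\Ff_p[X]$ have degree $n$ with $1<n<p$, and suppose that $f$ is not a
composition of two polynomials over $\Ff_p$ of smaller degree. Then either
$(f(X)-f(Y))/(X-Y)$ is absolutely irreducible, or $n$ is an odd prime and
$f=\beta D_n(X+\gamma,\alpha)+\delta$ with $\alpha,\beta,\gamma,\delta\in\Ff_p$.
\end{thm}

For the rest of this section, $f\in\Ff_p[X]$ is monic of degree $n$, where
$3\le n<p$. Let $x$ be transcendental over $k$, and put
$$t=f(x),\qquad K=k(t),\qquad E=k(x).$$
The extension $E/K$ is separable of degree $n$, and $\Tr$ denotes its trace.
The derivation $\partial=d/dt=f'(x)^{-1}d/dx$ of $E$ commutes with $\Tr$. The ring
$k[x]$ is free over $k[t]$ with basis $1,x,\dots,x^{n-1}$, and by Euler's formula
\begin{equation}\label{euler}
\Tr\Big(\frac{c_0+c_1x+\cdots+c_{n-1}x^{n-1}}{f'(x)}\Big)=c_{n-1}
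\qquad(c_i\in K).
\end{equation}
In particular, $\Tr(\varphi/f')\in k[t]$ for all $\varphi\in k[x]$.

Let $\Omega=K(x_1,\dots,x_n)$ be the splitting field of $f(X)-t$, with roots $x_i$
and Galois group $G$. To $y\in E$ we attach the row
$$\mathbf y=(y(x_1),\dots,y(x_n))\in\Omega^n .$$
Elements that are independent over $K$ have rows that are independent over
$\Omega$. For $b\in k\cup\{\infty\}$, let $v_b$ be the valuation of $K$ with
$v_b(t-b)=1$, or with $v_\infty(t)=-1$. Since $p>n$, we can embed $\Omega$ in a field of
Puiseux series at $b$, and this extends $v_b$ to $\Omega$ with rational values. We
will use the following coordinates for $\mathbf y$ at $b$.

Let $b\in k$, and let $a$ be a root of $f-b$. The completion of $E$ at $x=a$ is
$k((z))$, where $z=(t-b)^{1/e_a}$. If $y=\sum_j c_jz^j$, put
$$y_{a,i}=\sum_{j\equiv i\ (\mathrm{mod}\ e_a)}c_jz^j\qquad(0\le i<e_a).$$
There are $n$ pairs $(a,i)$, and we call $i/e_a$ the {\it weight} of $(a,i)$. The
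entries of $\mathbf y$ are the sums $\sum_i\zeta^iy_{a,i}$ with $\zeta^{e_a}=1$. Hence
the row $(y_{a,i})$ is obtained from $\mathbf y$ by a fixed matrix in $GL_n(k)$, and
\begin{equation}\label{trb}
\Tr(y)=\sum_{f(a)=b}e_a\,y_{a,0}.
\end{equation}

At infinity, the completion of $E$ is $k((1/u))$, where $u^n=t$ and $u/x\to1$. We
write $\deg=-nv_\infty$ for the degree in $u$; on $E$ it agrees with the degree in
$x$. If $y=\sum_jc_ju^j$, put
$$y_{[r]}=\sum_{j\equiv r\ (\mathrm{mod}\ n)}c_ju^j\qquad(r\in\Zz/n\Zz).$$
Again the row $(y_{[r]})$ is obtained from $\mathbf y$ by a fixed matrix in $GL_n(k)$.
For $y,\tilde y\in E$ we have
\begin{equation}\label{trinf}
\Tr(y)=n\,y_{[0]},\quad
\Tr(y\tilde y)=n\sum_r y_{[r]}\,\tilde y_{[-r]},\quad
(y^p)_{[pr]}=(y_{[r]})^p .
\end{equation}
Thus $\deg\Tr(y)\le\deg y$. Both kinds of coordinates commute with $\partial$.

The first lemma is the form of the Hermite--Dickson criterion that we need.

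\begin{lem}\label{hermite}
If $f$ permutes $\Ff_p$, then
$$\Tr\Big(\frac{f(x^p)-f(x)}{(x^p-x)f'(x)}\Big)=1 .$$
\end{lem}

\begin{proof}
Let $\varphi=(f(X^p)-f(X))/(X^p-X)$, a polynomial of degree $(n-1)p$. The trace in
question is then a polynomial $N(t)$ of degree less than $p$ in $t$. Let
$b\in\Ff_p$. By (\ref{euler}), $N(b)$ is the coefficient of $X^{n-1}$ in the remainder
of $\varphi$ modulo $f-b$. This is the sum of the residues at finite points of
$$\frac{\varphi(X)}{f(X)-b}=\frac{(f(X)-b)^{p-1}-1}{X^p-X}.$$
The residue at $a\in\Ff_p$ is $1-(f(a)-b)^{p-1}$. So $N(b)$ counts the $a\in\Ff_p$
with $f(a)=b$. Hence $N(b)=1$ for all $b\in\Ff_p$, and $N=1$.
\end{proof}

We will also need heights of subspaces, in the sense of Schmidt \cite{Sch}. If
$y_1,\dots,y_d\in E$ are independent over $K$, let $v_b(y_1\wedge\cdots\wedge y_d)$ be the
least valuation of a $d\times d$ minor of the matrix with rows
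$\mathbf y_1,\dots,\mathbf y_d$. The group $G$ permutes these minors up to sign, so this
number does not depend on the extension of $v_b$ to $\Omega$. It is not changed by
a matrix in $GL_n(k)$, so it may be computed in the coordinates at $b$. The {\it
height} of the $K$-span $U$ of the $y_j$ is
$$\hgt(U)=-\sum_{b\in k\cup\{\infty\}}v_b(y_1\wedge\cdots\wedge y_d).$$
By the product formula it does not depend on the basis. Let $U_\Omega\subseteq\Omega^n$
be the span of the rows $\mathbf y_j$, let $U^\perp$ be the orthogonal complement of $U$
for the trace form, and let $U^{(p)}$ be the $K$-span of the $y_j^p$.

\begin{lem}\label{height}
Let $U$ be a nonzero proper $K$-subspace of $E$.
\begin{enumerate}
\item $\hgt(U)\ge0$. If $\hgt(U)=0$, then $U_\Omega$ has a basis in $k^n$.
\item $\hgt(U^\perp)=\hgt(U)$.
\item $\dim U^{(p)}=\dim U$ and $\hgt(U^{(p)})=p\hgt(U)$.
\end{enumerate}
\end{lem}

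\begin{proof}
We have $|G|\hgt(U)=-\sum_P\min_\mu\operatorname{ord}_P(\mu)$, where $P$ runs over the places
of $\Omega/k$ and $\mu$ over the minors. This sum is unchanged when all minors are
multiplied by one element of $\Omega^*$. After dividing by a nonzero minor, we see
that $\hgt(U)\geq0$, with equality only if the ratios of the minors have no
poles and so lie in $k$. This gives (1). The spaces $U_\Omega$ and $(U^\perp)_\Omega$ are
orthogonal complements in $\Omega^n$. So their complementary minors agree up to
signs and a common factor, which gives (2). The minors for the $y_j^p$ are the
$p$-th powers of those for the $y_j$, which gives (3).
\end{proof}

Let $V\subseteq k[x]$ be the $k$-space of polynomials of degree less than $n$. For
$b\in k$, let $V_b$ consist of the $g\in V$ that vanish at all roots of $f-b$. Note
that $V_b=0$ unless $b$ is a critical value.

Let $R$ be a $k$-subspace of $V$ with basis $g_1,\dots,g_c$. This is also a $K$-basis
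of $KR$, and $KR\cap V=R$. We write $\hgt(R)=\hgt(KR)$ and
$w_b(R)=v_b(g_1\wedge\cdots\wedge g_c)$, with $w_b(0)=0$. Let $\Delta(R)$ be the set of degrees
of the nonzero elements of $R$. It is a subset of $\{0,\dots,n-1\}$ of size $c$, which
we also view in $\Zz/n\Zz$.

\begin{lem}\label{local}
Let $R$ be a nonzero $k$-subspace of $V$.
\begin{enumerate}
\item In the coordinates at infinity, the minor on the columns $\Delta(R)$ has least
valuation, and $w_\infty(R)=-\frac1n\sum_{m\in\Delta(R)}m$.
\item For $b\in k$, the number $w_b(R)$ is a sum of weights, and
$w_b(R)=w_b(R\cap V_b)$.
\end{enumerate}
In particular, $\hgt(R)$ is an integer multiple of $1/e(f)$.
\end{lem}

\begin{proof}
Choose a basis with distinct degrees. If $g$ has degree $m$, then $g_{[m]}$ has degree
$m$ and the other $g_{[r]}$ have smaller degree. This gives (1).

For (2), let $\lambda_{a,i}(g)$ be the coefficient of $z^i$ in the expansion of $g$ at $a$,
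where $f(a)=b$ and $0\le i<e_a$. If all $\lambda_{a,i}$ vanish at $g\in V$, then $f-b$ divides
$g$, so $g=0$. The valuation of $g_{a,i}$ is $i/e_a<1$ if $\lambda_{a,i}(g)\ne0$, and is at least
$1$ otherwise. List the pairs $(a,i)$ in order of increasing weight, and choose a
basis $g_1,\dots,g_c$ for which the matrix $(\lambda_{a,i}(g_l))$ is in row echelon form. Let
$\omega_l$ be the weight of the pivot of $g_l$. All coordinates of $g_l$ have valuation at
least $\omega_l$. If we divide them by $(t-b)^{\omega_l}$ and reduce to $k$, we obtain a matrix
in echelon form with the same pivots. Hence $w_b(R)=\sum_l\omega_l$. The space $V_b$ is the
common kernel of the functionals of weight $0$. So the $g_l$ with $\omega_l>0$ form an
echelon basis of $R\cap V_b$, and (2) follows.
\end{proof}

\begin{lem}\label{split}
The sum $k+\sum_{b\in k}V_b$ is direct. If $R$ is a proper $k$-subspace of $V$ with $1\in R$
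and $\hgt(R)<1/n$, then
$$R=k+\sum_{b\in k}(R\cap V_b).$$
\end{lem}

\begin{proof}
Suppose that $c+\sum_bg_b=0$ with $c\in k$ and $g_b\in V_b$. The rational function
$\rho_b=g_b/(f-b)$ vanishes at infinity. Its poles are roots $a$ of $f-b$, and they have
order at most $e_a-1$. So if $\rho=\sum_b\rho_b$, then $f'\rho$ is a polynomial. On the other hand,
$f\rho=\sum_bb\rho_b-c$ has degree at most $0$, so $f'\rho$ has negative degree. Thus $\rho=0$.
The $\rho_b$ have disjoint sets of poles, so they all vanish. Hence the sum is direct.

Let $R_0=k+\sum_b(R\cap V_b)$. Then $R_0\cap V_b=R\cap V_b$ for all $b\in k$, and
Lemma~\ref{local} gives
$$\hgt(R)=\hgt(R_0)+\frac1n\sum_{m\in\Delta(R)\setminus\Delta(R_0)}m .$$
Here $\hgt(R_0)\ge0$ and $0\in\Delta(R_0)$. So $R\ne R_0$ would give $\hgt(R)\ge1/n$.
\end{proof}

\section{Permutation polynomials of small degree over prime fields}

We now state the main result of the paper.

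\begin{thm}\label{main}
Let $p$ be a prime, and let $f$ be a permutation polynomial of $\Ff_p$ of degree
$n\ge3$, where $p>\frac12n(n-1)^2$. Then
\begin{enumerate}
\item $\gcd(n,p-1)=1$;
\item $f$ has no simple critical value in $k$;
\item if $p>\frac12e(f)(n-1)^2$, then $f$ is exceptional. More precisely, $f$ is a
composition of linear polynomials over $\Ff_p$, monomials $X^\ell$ with $\ell$ a prime not
dividing $p-1$, and Dickson polynomials $D_\ell(X,\alpha)$ with $\alpha\in\Ff_p^*$ and $\ell$ a
prime not dividing $p^2-1$.
\end{enumerate}
\end{thm}

The proof has two main steps. The first is an inequality that holds whether or not
$f$ is a \PP. We keep the notation and the assumptions of Section 2. For a nonzero
$h\in k[x]$ of degree at most $n-2$, put
$$R(h)=\{g\in V:\ \Tr(g^p\,h/f')=0\}.$$
This is a $k$-subspace of $V$, and it contains $1$ by (\ref{euler}).

\begin{lem}\label{wronskian}
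Let $h$ be as above, and put $y=h/f'$ and $R=R(h)$. Then $R\neq V$, and
\begin{equation}\label{key}
p\hgt(R)+\sum_{\substack{0\le m<n\\ m\notin\Delta(R)}}v_\infty\big(y_{[-pm]}\big)
\le\frac{(n-1)^2}{2}.
\end{equation}
Every term on the left is nonnegative. If $h\in\Ff_p[x]$, then $R$ has a basis in
$\Ff_p[x]$.
\end{lem}

\begin{proof}
For $0\le i<n$, the trace $\Tr(x^{ip}y)$ is a polynomial $\tau_i(t)$. It has degree less than
$p$ in $t$, because $\deg(x^{ip}y)<np$. A polynomial $\sum_i\gamma_ix^i\in V$ lies in $R$ if and only
if $\sum_i\gamma_i^p\tau_i=0$. If $h\in\Ff_p[x]$, then $\tau_i\in\Ff_p[t]$, and this condition is equivalent
to $\sum_i\gamma_i\tau_i=0$. That is a linear system over $\Ff_p$, which proves the last assertion.

Let $M$ be the $K$-span of $y,\partial y,\partial^2y,\dots$, and let $d\ge1$ be its dimension. Once
a derivative of $y$ depends on the earlier ones, so do all later ones. Hence
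$y,\partial y,\dots,\partial^{d-1}y$ is a basis of $M$. We claim that
\begin{equation}\label{descent}
M^\perp=(KR)^{(p)} .
\end{equation}
Since $E/K$ is separable, each element of $E$ is uniquely of the form
$\xi=\sum_{i<n}c_ix^{ip}$ with $c_i\in K$. As $\partial(x^p)=0$, we have
$$\Tr(\xi\,\partial^jy)=\sum_ic_i\,\tau_i^{(j)}(t).$$
So $\xi\in M^\perp$ if and only if the polynomial $\sum_ic_i\tau_i(Z)\in K[Z]$ and all its
derivatives vanish at $Z=t$. Its degree is less than $p$, so by Taylor's formula this
means that it is the zero polynomial. This is a linear system for the $c_i$ with
coefficients in $k$, and its solutions are spanned by those in $k^n$. For a solution in
$k^n$ we can write $c_i=\gamma_i^p$, and the condition says that $\xi=g^p$ with $g\in R$. This
proves (\ref{descent}).

It follows that $d=n-\dim R$, so that $R\ne V$ and $d\le n-1$. The terms in (\ref{key}) are
nonnegative by Lemma~\ref{height}(1) and because $\deg y<0$. Put
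$W=y\wedge\partial y\wedge\cdots\wedge\partial^{d-1}y$. By Lemma~\ref{height},
\begin{equation}\label{htM}
p\hgt(R)=\hgt(M)=-v_\infty(W)-\sum_{b\in k}v_b(W).
\end{equation}
We bound the valuations of $W$ from below.

\vspace{1 ex}\noindent\textbf{Case 1.} $b\in k$.
At a root $a$ of $f-b$, the function $y$ has a pole of order at most $e_a-1$. So $y_{a,0}$ is a
power series in $t-b$, and so are all its derivatives. For $0<i<e_a$ we have
$v_b(y_{a,i})\ge i/e_a-1$, and therefore
$$v_b(\partial^jy_{a,i})\ge i/e_a-d\qquad(0\le j<d).$$
These bounds are negative, and each term in the expansion of a minor uses each column at
most once. Hence
$$v_b(W)\ge\sum_{f(a)=b}\ \sum_{i=1}^{e_a-1}\Big(\frac i{e_a}-d\Big)
=-\Big(d-\frac12\Big)\sum_{f(a)=b}(e_a-1).$$
Since $\sum_{a\in k}(e_a-1)=\deg f'=n-1$, we get
\begin{equation}\label{finite}
\sum_{b\in k}v_b(W)\ge-\Big(d-\frac12\Big)(n-1).
\end{equation}

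\vspace{1 ex}\noindent\textbf{Case 2.} $b=\infty$.
Here we can say which minor has least valuation. For $KR$ it is the minor on the columns
$\Delta(R)$, by Lemma~\ref{local}(1). For $M^\perp$ it is therefore the minor on the columns
$p\Delta(R)$, by (\ref{descent}) and the third formula in (\ref{trinf}). By the second formula in
(\ref{trinf}), the trace form pairs column $r$ with column $-r$. So, up to signs and a common
factor, the minor of $M$ on a set $J$ of columns equals the minor of $M^\perp$ on the complement
of $-J$. Thus $v_\infty(W)$ is the valuation of the minor on
$$J=\{-pm:\ 0\leq m<n,\ m\notin\Delta(R)\}.$$
This minor is the Wronskian of the series $y_{[r]}$ with $r\in J$; in particular, these series
are nonzero. Each application of $\partial$ raises $v_\infty$ by at least $1$, so
\begin{equation}\label{infinite}
v_\infty(W)\ge\frac{d(d-1)}2+\sum_{r\in J}v_\infty(y_{[r]}).
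\end{equation}

By (\ref{htM}), (\ref{finite}) and (\ref{infinite}), the left side of (\ref{key}) is at most
$$\Big(d-\frac12\Big)(n-1)-\frac{d(d-1)}2=\frac{(n-1)^2}2-\frac{(n-d)(n-d-1)}2 .$$
This proves the lemma.
\end{proof}

In the second step we use (\ref{key}) to break the single identity of Lemma~\ref{hermite}
into $n-1$ separate identities.

\begin{prop}\label{diagonal}
Let $f$ be a monic permutation polynomial of $\Ff_p$ of degree $n\ge3$, where
$p>\frac12n(n-1)^2$. Then there are monic polynomials $g_m,h_m$ over $\Ff_p$, for $0\le m<n$, with
$\deg g_m=m$ and $\deg h_m=n-1-m$, such that
\begin{equation}\label{bezout}
\frac{f(Y)-f(X)}{Y-X}=\sum_{m=0}^{n-1}g_m(Y)\,h_m(X)
\end{equation}
and $g_m\in R(h_m)$ for $1\le m\le n-1$.
\end{prop}

\begin{proof}
Note that $p>n$. Expanding the left side of (\ref{bezout}) in powers of $Y$ gives an expression
by monic polynomials of the right degrees, with $g_m=Y^m$. Take any such expression over
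$\Ff_p$, and put $y_m=h_m/f'$. We have $g_m(x^p)=g_m(x)^p$, and $\Tr(g_0^p\,y_0)=1$ by (\ref{euler}).
Setting $(X,Y)=(x,x^p)$ and using Lemma~\ref{hermite}, we obtain
\begin{equation}\label{sum}
\sum_{m=1}^{n-1}\Tr(g_m^p\,y_m)=0 .
\end{equation}

We adjust the expression by descending induction on $m$. Let $1\le m\le n-1$, and suppose that
$g_l\in R(h_l)$ for all $l>m$. Then the terms of (\ref{sum}) with index $l>m$ vanish. Those with
$l<m$ have degree less than $p(m-1)$, since $\deg y_l<0$. Hence
$$\Tr(g_m^p\,y_m)=n\sum_{r}\big((g_m)_{[r]}\big)^p\,(y_m)_{[-pr]}$$
has degree less than $p(m-1)$. For $r\ne m$ we have $\deg (g_m)_{[r]}\le m-1$, so the term with
index $r$ on the right also has degree less than $p(m-1)$. The same must then hold for $r=m$.
As $\deg(g_m)_{[m]}=m$, this gives $\deg(y_m)_{[-pm]}<-p$. In other words,
$$v_\infty\big((y_m)_{[-pm]}\big)>\frac pn>\frac{(n-1)^2}2 .$$
By Lemma~\ref{wronskian}, this is possible only if $m\in\Delta(R(h_m))$.

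Since $R(h_m)$ has a basis over $\Ff_p$, it contains a monic $g\in\Ff_p[x]$ of degree $m$. Write
$g_m=g+\sum_{l<m}c_lg_l$ with $c_l\in\Ff_p$. Replace $g_m$ by $g$, and replace $h_l$ by $h_l+c_lh_m$ for
each $l<m$. This preserves (\ref{bezout}) and does not affect the indices $l>m$. The new $h_l$ are
monic of the same degrees as before, because $\deg h_m<\deg h_l$. Now $g_m\in R(h_m)$, and the
induction continues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $f$ is monic. Let $g_m$ and $h_m$ be as in Proposition~\ref{diagonal}. By
Lemma~\ref{wronskian},
\begin{equation}\label{small}
\hgt(R(h_m))\le\frac{(n-1)^2}{2p}<\frac1n\qquad(1\le m\le n-1).
\end{equation}

\vspace{1 ex}\noindent\textbf{Part (1).}
Suppose that $\gcd(n,p-1)>1$, and put $m=n/\gcd(n,p-1)$. Then $1\le m\le n-1$. The function
$g_m^ph_m/f'$ has degree $(p-1)m$, which is divisible by $n$. So its leading term in $u$ belongs to
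its coordinate of index $[0]$, and its trace is nonzero by (\ref{trinf}). This contradicts
$g_m\in R(h_m)$.

\vspace{1 ex}\noindent\textbf{Part (2).}
Suppose that $b$ is a simple critical value, and let $a$ be the double root of $f-b$. Then $V_b$ is
spanned by $g=(f(x)-b)/(x-a)$. Put $V'=k+\sum_{b'\ne b}V_{b'}$. By Lemma~\ref{split}, $g\notin V'$.

Let $m\ge1$ be such that $h_m(a)\neq0$. We have
$$\Tr(g^p\,h_m/f')=(t-b)^p\Tr(\eta),\qquad\text{where }\ \eta=\frac{h_m(x)}{(x-a)^pf'(x)} .$$
The function $\eta$ has a pole of order $p+1$ at $a$, and it is regular at the other roots of $f-b$.
As $p+1$ is divisible by $e_a=2$, the coordinate $\eta_{a,0}$ has a pole. So $\Tr(\eta)\ne0$ by
(\ref{trb}), and $R(h_m)\cap V_b=0$. By (\ref{small}) and Lemma~\ref{split}, we get
$g_m\in R(h_m)\subseteq V'$.

Also $g_0=1\in V'$. Thus $h_m(a)g_m\in V'$ for every $m$. Setting $(X,Y)=(a,x)$ in (\ref{bezout}) gives
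$g=\sum_mh_m(a)g_m\in V'$, a contradiction.

\vspace{1 ex}\noindent\textbf{Part (3).}
Write $f$ as a composition of indecomposable polynomials $f_i$ over $\Ff_p$ of degree greater than
$1$. Each $f_i$ permutes $\Ff_p$, and so has degree at least $3$ because $p$ is odd. Degrees and
multiplicities are multiplicative under composition, and each $f_i$ maps $k$ onto $k$. Hence
$e(f_i)$ divides $e(f)$, and each $f_i$ satisfies the hypothesis of (3). To determine the $f_i$ we
may therefore assume that $f$ is indecomposable and monic.

Suppose that $(f(X)-f(Y))/(X-Y)$ is absolutely irreducible. Then $G$ is doubly transitive on the
$x_i$, so the permutation module $k^n$ has an endomorphism algebra of dimension $2$. The order of $G$
is prime to $p$, since $p>n$. By Maschke's theorem, $k^n$ is the direct sum of the line spanned by
$(1,\dots,1)$ and an irreducible module.

Let $R=R(h_1)$. It contains $1$ and $g_1$ and is different from $V$, so $2\le\dim R\le n-1$. The first
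inequality in (\ref{small}) gives $\hgt(R)<1/e(f)$. Hence $\hgt(R)=0$ by Lemma~\ref{local}. By
Lemma~\ref{height}(1), $(KR)_\Omega$ is spanned by a $k$-subspace $S$ of $k^n$. In particular,
$(KR)_\Omega$ is stable when $G$ acts on each entry of a row. On the rows $\mathbf y$ with $y\in R$, this
action just permutes the entries. So $(KR)_\Omega$, and with it $S=(KR)_\Omega\cap k^n$, is stable under
these permutations. Thus $S$ is a submodule of $k^n$ that contains $(1,\dots,1)$ and has dimension
between $2$ and $n-1$. This is impossible.

By Theorem~\ref{fried}, each $f_i$ is now a Dickson polynomial of prime degree $\ell_i$, up to
composition with linear polynomials over $\Ff_p$. The conditions on $\ell_i$ come from the criterion
recalled at the start of Section~2. By the same criterion, the composition of the $f_i$ permutes
$\Ff_{p^j}$ whenever $j\equiv1$ modulo every $\ell_i-1$. So it is exceptional.
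\end{proof}

If every $e_a$ is at most $r$, then $e(f)\le n\operatorname{lcm}(1,\dots,r)$. This gives the following
classification.

\begin{cor}
Let $f\in\Ff_p[X]$ have degree $n\ge3$, and suppose that every root of $f'$ has multiplicity less
than $r$. If
$$p>\tfrac12\operatorname{lcm}(1,\dots,r)\,n(n-1)^2,$$
then $f$ permutes $\Ff_p$ if and only if it is a composition as in Theorem~\ref{main}(3). In
particular, this holds when $f'$ is squarefree and $p>n(n-1)^2$.
\end{cor}

\section{Permutation polynomials of small degree over finite fields of characteristic $2$}

In this section we show that no bound for $C_n$ can have smaller order than $n^3$. We use Cohen's
criterion \cite{Co} (see also \cite[Section 2]{FanW}): a polynomial $f\in\Ff_q[X]$ with $f'\neq0$ is
exceptional if and only if $(f(X)-f(Y))/(X-Y)$ has no absolutely irreducible factor in $\Ff_q[X,Y]$.

The permutation property below is not claimed to be new. It follows by a linearized substitution
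from a family of Blokhuis, Coulter, Henderson and O'Keefe \cite{BCHO}, and \PP s of the form
$X^{Q+1}+L(X)$ with $L$ linearized were studied in \cite{GGL}. What matters here is that the degree
is small and the polynomial is not exceptional.

\begin{thm}\label{char2}
Let $Q\ge8$ be a power of $2$, and let $c\in\Ff_Q^*$ with $c^3\ne1$. Then
$$f(X)=c^2X^{2Q}+(1+c^3)X^{Q+1}+cX^2$$
is a non-exceptional permutation polynomial of $\Ff_{Q^3}$. Consequently $C_n\ge n^3/8$ whenever
$n\ge16$ is a power of $2$.
\end{thm}

\begin{proof}
We have $f=(X^Q+cX)(c^2X^Q+X)$. For $\alpha\in\Ff_{Q^3}$, put $\beta=\alpha^Q+c\alpha$ and
$\gamma=\beta^{Q+1}$. Then $\beta^{Q^2}+c\beta^Q=\alpha+c^2\alpha^Q$, so
$$f(\alpha)=\beta\,(\beta^{Q^2}+c\beta^Q)=\gamma^{Q^2}+c\gamma .$$
If $\alpha^Q=c\alpha$, then $\alpha=\alpha^{Q^3}=c^3\alpha$, and $\alpha=0$. So the additive map $\alpha\mapsto\beta$
is a bijection of $\Ff_{Q^3}$. For the same reason, so is $\gamma\mapsto\gamma^{Q^2}+c\gamma$. The map
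$\beta\mapsto\gamma$ is a bijection because $\gcd(Q+1,Q^3-1)=\gcd(Q+1,2)=1$. Hence $f$ permutes
$\Ff_{Q^3}$.

Next, $f'=(1+c^3)X^Q\ne0$. With $Z=X+Y$ we have
$$\frac{f(X)-f(Y)}{X-Y}=(1+c^3)(X^Q+Z^{Q-1}X+Z^Q)+c^2Z^{2Q-1}+cZ .$$
As a polynomial in $X$ over $k[Z]$, this has a constant leading coefficient and satisfies
Eisenstein's criterion at the prime $Z$. So it is absolutely irreducible, and $f$ is not
exceptional. Finally, $f$ has degree $n=2Q$, and $Q^3=n^3/8$.
\end{proof}

\begin{rem}
Our upper bounds are proved only for prime fields. Over $\Ff_q$, the analogues of the polynomials
$\tau_i$ in Lemma~\ref{wronskian} can have degree close to $q$, and Taylor's formula no longer applies.
For general $q$, the growth exponent of $C_n$ lies between $3$ and $4$, and we do not know its
value. Over prime fields, $e(f)$ enters Theorem~\ref{main}(3) only through the fact that a
positive value of $\hgt(R)$ is at least $1/e(f)$. We do not know whether (3) holds with $n$ in place
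of $e(f)$. Nor do we expect the exponent $3$ to be optimal over prime fields; compare the results
and the heuristic for binomials in \cite{MZ}.
\end{rem}

\end{document}
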